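\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bP{\mathbb{P}}
\def\bM{\mathbb{M}}
\def\diag{\mathrm{diag}}

\begin{document}
\baselineskip=15pt

\title{On matrix inequalities between the power means:\\
one family of counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Audenaert and Hiai found all real pairs $(p,q)$ such that
$((A^p+B^p)/2)^{1/p}\le((A^q+B^q)/2)^{1/q}$ for all matrices $A,B>0$. We give a short proof
of their theorem. Its three cases and three second-order determinant expansions are replaced
by one family of $2\times2$ matrices, tested on one vector. The exponent $0$ needs no separate
treatment. The same family gives the corresponding theorem for unital completely positive maps.

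\bigskip\noindent
{\it 2020 Mathematics Subject Classification:}
Primary 15A45, 47A64

\medskip\noindent
{\it Key Words and Phrases:}
Matrix, power mean, Log-Euclidean mean, L\"owner order, positive linear map
\end{abstract}

\section{Introduction}

Let $\bM_n$ denote the complex $n\times n$ matrices and $\bP_n$ the positive definite ones.
The {\it power means} of $A,B\in\bP_n$ are
$$
M_r(A,B):=\biggl({A^r+B^r\over2}\biggr)^{1/r}\quad(r\ne0),\qquad
M_0(A,B):=\exp\biggl({\log A+\log B\over2}\biggr).
$$
For two distinct positive numbers the power mean is a strictly increasing function of $r$
\cite[Theorem 16]{HLP}. For matrices, however, the inequality
\begin{equation}\label{F-1.1}
M_p(A,B)\le M_q(A,B)
\end{equation}
may fail although $p<q$. The same question arises for a unital positive linear map $\Phi$
between matrix algebras, where one asks whether
\begin{equation}\label{F-1.2}
\Phi(Z^p)^{1/p}\le\Phi(Z^q)^{1/q}
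\end{equation}
for all $Z>0$. Here $\Phi(Z^r)^{1/r}$ is read as $\exp\Phi(\log Z)$ when $r=0$. Inequality
\eqref{F-1.1} is the instance in which $Z=A\oplus B$ and $\Phi$ averages the two diagonal
blocks.

Sufficient conditions on $(p,q)$ have long been known; see \cite[Chapter 4]{FMPS}. Audenaert
and Hiai \cite{AH} proved that they are also necessary, a fact needed in Hiai's work \cite{Hi1}
on joint convexity of norm functions. The purpose of this note is to simplify the proof of
necessity.

Section 2 states the results and compares our argument with the earlier one. Section 3
contains the counterexamples. It uses nothing beyond the spectral theorem for $2\times2$
matrices and one-variable calculus.

\section{Result and motivation}

The conditions listed in \cite{AH} are
\begin{equation}\label{F-2.1}
\begin{cases}
p=q, \\
1\le p<q, \\
p<q\le-1, \\
p\le-1,\ q\ge1, \\
1/2\le p<1\le q, \\
p\le-1<q\le-1/2.
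\end{cases}
\end{equation}
It helps to notice that the last five of them together are equivalent to
\begin{equation}\label{F-2.2}
p<q,\qquad p\notin(-1,1/2),\qquad q\notin(-1/2,1).
\end{equation}
Indeed, for $p<q$, both descriptions say that either $p\ge1/2$ and $q\ge1$, or $p\le-1$ and
$q\ge1$, or $p\le-1$ and $q\le-1/2$.

We first record the affirmative result, which is not used in the sequel. It is a consequence
of Choi's inequality \cite{Ch}; a proof is given in \cite[Theorem 2.1]{AH}.

\begin{thm}\label{T-2.1}
Under any of the conditions \eqref{F-2.1}, inequality \eqref{F-1.2} holds for all unital
positive linear maps $\Phi$ and all $Z>0$. In particular, \eqref{F-1.1} holds for all $A,B>0$.
\end{thm}

The two converse statements that we prove are \cite[Theorems 2.3 and 2.4]{AH}.

\begin{thm}\label{T-2.2}
If $p,q\in\bR$ satisfy none of the conditions \eqref{F-2.1}, then \eqref{F-1.1} fails for some
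$A,B\in\bP_2$.
\end{thm}

\begin{thm}\label{T-2.3}
If $p,q\in\bR$ satisfy none of the conditions \eqref{F-2.1}, then \eqref{F-1.2} fails for some
unital completely positive map $\Phi:\bM_3\to\bM_2$ and some $Z\in\bP_3$.
\end{thm}

The proof in \cite{AH} takes two matrices whose eigenvectors differ by a small angle $\theta$
and expands $\det(M_q-M_p)$ to order $\theta^2$. This is done three times: by the
Daleckii--Krein formulas for first and second Fr\'echet derivatives when $-1<p<1/2$ and
$p\ne0$, by a parallel computation when $p=0$, and by a direct computation with singular
matrices when $0<p<q<1$. Hiai \cite[Section 3]{Hi2} later applied the same second-order method
to weighted means. We know of no proof by a different method.

From \cite{AH} we borrow the inversion symmetry, the small-angle limit, and the use of two
matrices with a common eigenvalue $1$. Up to a rotation, the pair \eqref{F-3.2} below is that
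of \cite[Section 3.1]{AH}, and our map in Section 3.2 agrees with theirs on diagonal matrices.
Two things are done differently.

(1)\enspace No mean and no determinant is expanded. If $I\le M_p\le M_q$ and the smaller
eigenvalue of $M_q$ is close to $1$, then the top eigenvectors of $M_p$ and $M_q$ must be
nearly parallel, unless $M_p$ itself is close to $I$. These eigenvectors are explicit, since
for $r\ne0$ the matrices $M_r$ and $A^r+B^r$ have the same eigenvectors.

(2)\enspace The two remaining eigenvalues are taken to be $2b$ and $b$ with $b\to\infty$,
rather than $x$ and $x^2$ with $x\to0$. One estimate then excludes the whole interval
$-1/2<q<1$, which appears as the solution set of $\max\{q,-2q\}<1$.

\section{Counterexamples}

If $p>q$, then \eqref{F-1.1} fails for any two distinct numbers, and hence for diagonal
matrices. So let $p<q$. By \eqref{F-2.2} we need counterexamples when $-1/2<q<1$ and when
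$-1<p<1/2$. Since $M_{-r}(A^{-1},B^{-1})=M_r(A,B)^{-1}$ and inversion reverses the order,
$(A,B)$ is a counterexample for $(p,q)$ exactly when $(A^{-1},B^{-1})$ is one for $(-q,-p)$.
This exchanges the two ranges, so only one case remains for Theorem \ref{T-2.2}.

\subsection{Case $-1/2<q<1$ and $p<q$}

To treat all exponents at once we use the familiar Box--Cox functions \cite{BC}
$$
f_r(t):=\int_1^ts^{r-1}\,ds
=\begin{cases}(t^r-1)/r&\text{if $r\ne0$},\\ \log t&\text{if $r=0$},\end{cases}
\qquad t>0.
$$
Each $f_r$ is strictly increasing, with $f_r(1)=0$ and $f_r'(1)=1$. For fixed $t>1$, the
integral shows that $f_r(t)$ is positive and strictly increasing in $r$. For every real $r$,
\begin{equation}\label{F-3.1}
f_r(M_r(A,B))={f_r(A)+f_r(B)\over2}.
\end{equation}

Let $P_\theta$ be the orthogonal projection onto $u_\theta:=(\cos\theta,\sin\theta)^T$. For
$a,b>0$ put
\begin{equation}\label{F-3.2}
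A:=I+(a-1)P_0,\qquad B_\theta:=I+(b-1)P_\theta.
\end{equation}

\begin{lemma}\label{L-3.1}
Let $p,q\in\bR$ and $a>b>1$, and set $w_r:=f_r(b)/(f_r(a)+f_r(b))$. If
$M_p(A,B_\theta)\le M_q(A,B_\theta)$ for all small $\theta>0$, then
\begin{equation}\label{F-3.3}
(b-1)(w_p-w_q)^2\le{f_q(b)\over2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $M_r:=M_r(A,B_\theta)$, and let $\lambda_r\ge\mu_r$ be its eigenvalues. By \eqref{F-3.1}
and $f_r(1)=0$,
\begin{equation}\label{F-3.4}
f_r(M_r)={1\over2}\bigl\{f_r(a)P_0+f_r(b)P_\theta\bigr\}\ge0,
\end{equation}
so $M_r\ge I$. The quadratic form of the real symmetric matrix \eqref{F-3.4} at $u_\phi$ is
$$
{f_r(a)\cos^2\phi+f_r(b)\cos^2(\theta-\phi)\over2}
={f_r(a)+f_r(b)\over4}
+{1\over4}\,\mathrm{Re}\Bigl[e^{-2i\phi}\bigl(f_r(a)+f_r(b)e^{2i\theta}\bigr)\Bigr].
$$
It is largest when $\phi$ equals
$$
\phi_r:={1\over2}\arg\bigl(f_r(a)+f_r(b)e^{2i\theta}\bigr)=w_r\theta+o(\theta)
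\quad\mbox{as $\theta\to0$}.
$$
Since $f_r$ is increasing, $u_{\phi_r}$ is an eigenvector of $M_r$ for $\lambda_r$. Therefore
$$
I+(\lambda_p-1)P_{\phi_p}\le M_p\le M_q.
$$
Evaluating both ends at a unit vector orthogonal to $u_{\phi_q}$ gives
\begin{equation}\label{F-3.5}
(\lambda_p-1)\sin^2(\phi_p-\phi_q)\le\mu_q-1.
\end{equation}

The diagonal entries of \eqref{F-3.4} lie between its eigenvalues $f_r(\mu_r)$ and
$f_r(\lambda_r)$. Hence
$$
f_p(\lambda_p)\ge{f_p(a)+f_p(b)\cos^2\theta\over2},\qquad
f_q(\mu_q)\le{f_q(b)\sin^2\theta\over2}.
$$
As $a>b$, the first bound gives $\lambda_p\ge b$ for small $\theta$. As $f_q(1)=0$ and
$f_q'(1)=1$, the second gives $\mu_q-1\le f_q(b)\theta^2/2+o(\theta^2)$. Insert these in
\eqref{F-3.5}, divide by $\theta^2$, and let $\theta\to0$.
\end{proof}

Now let $-1/2<q<1$ and $p<q$. We show that \eqref{F-3.3} is false for $a=2b$ and large $b$.
Let $b\ge2$. The identities $f_r(2b)=f_r(b)+b^rf_r(2)$ and $f_r(b)=b^rf_{-r}(b)$ give
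$$
{1\over w_r}=2+{f_r(2)\over f_{-r}(b)}.
$$
For $r\le1$ we have $f_r(2)\le f_1(2)=1$ and $f_{-r}(b)\ge f_{-1}(2)=1/2$, so $w_r\ge1/4$.
Since also $f_{-p}(b)>f_{-q}(b)$,
$$
w_p-w_q=w_pw_q\biggl\{{f_q(2)\over f_{-q}(b)}-{f_p(2)\over f_{-p}(b)}\biggr\}
\ge{f_q(2)-f_p(2)\over16f_{-q}(b)}>0.
$$
The integral defining $f_r$ shows that $f_r(b)\le b^{\max\{r,0\}}\log b$. Thus \eqref{F-3.3}
would imply
$$
0<\bigl\{f_q(2)-f_p(2)\bigr\}^2
\le128\,{f_q(b)f_{-q}(b)^2\over b-1}
\le128\,{b^{\max\{q,-2q\}}(\log b)^3\over b-1}.
$$
Because $\max\{q,-2q\}<1$, the right-hand side tends to $0$ as $b\to\infty$. So \eqref{F-3.3}
is false for large $b$. For such $b$, Lemma \ref{L-3.1} yields a $\theta>0$ with
$M_p(A,B_\theta)\not\le M_q(A,B_\theta)$. This proves Theorem \ref{T-2.2}.\qed

\subsection{Proof of Theorem \ref{T-2.3}}

All the counterexamples above can be taken in the form \eqref{F-3.2}. For $p>q$ choose
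$\theta=0$ and $a\ne b$, and note that inversion only replaces $(a,b)$ by $(1/a,1/b)$. For
$X=[x_{ij}]\in\bM_3$ put
$$
\Phi(X):=x_{11}\biggl(I-{P_0+P_\theta\over2}\biggr)
+x_{22}\,{P_0\over2}+x_{33}\,{P_\theta\over2}.
$$
The three matrix coefficients are positive semidefinite and sum to $I$, so $\Phi$ is unital
and completely positive. With $Z:=\diag(1,a,b)$ we have $\Phi(g(Z))=(g(A)+g(B_\theta))/2$ for
every function $g$. Hence $\Phi(Z^r)^{1/r}=M_r(A,B_\theta)$ for all real $r$, and
\eqref{F-1.2} fails together with \eqref{F-1.1}.\qed

\end{document}
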